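\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\tp}{\widetilde{\mathbf{p}}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fG}{\mathfrak{G}}
\renewcommand{\le}{\leqslant}
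\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The Efimov effect in a periodic medium]{On the Efimov effect for three bosons in~a~periodic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $L_2(\R^9)$, we study the Hamiltonian of three bosons in a periodic medium. Each particle is governed by the operator $-\operatorname{div}g(\bx)\nabla+V(\bx)$ with periodic bounded measurable coefficients, and the particles attract each other with a coupling constant $\lambda$. For small total quasimomentum $\bK$ and for $\lambda$ near its critical value, the number of eigenvalues below the essential spectrum is found up to a uniformly bounded remainder. This number is infinite (the Efimov effect) exactly when a pair with quasimomentum $2\bK/3$ is at resonance. At $\bK=0$, the eigenvalues accumulate with Efimov's exponent $s_0$ in every medium. The results are applied to the operator $-\Delta+V$. For a generic periodic potential $V$, the Efimov effect occurs for a whole interval of values of $\lambda$, with an exponent that varies with $\bK$ and exceeds $s_0$.
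\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns bound states of three quantum particles in a periodic medium. The Efimov effect is known for particles in empty space and for lattice models. We ask whether it is present for periodic differential operators, and whether it remains universal there. Our tools are the Floquet--Bloch decomposition and perturbation theory near the lower edge of the spectrum.

\subsection{The class of operators}\label{ss:class}
Let $\Gamma$ be a lattice in $\R^3$. One particle is described by the operator
\[
h=-\operatorname{div}g(\bx)\nabla+V(\bx)
\]
in $L_2(\R^3)$, defined by its quadratic form. The real symmetric matrix $g(\bx)>0$ and the real function $V(\bx)$ are $\Gamma$-periodic, and $g,g^{-1},V\in L_\infty$. We add a constant to $V$ so that $\inf\operatorname{spec}h=0$. The interaction is given by an even measurable function $v$ that is not zero almost everywhere and satisfies
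\begin{equation}\label{v}
0\le v(\bx)\le Ce^{-c|\bx|}.
\end{equation}
On the functions in $L_2(\R^9)$ that are symmetric in $\bx_1,\bx_2,\bx_3$, consider
\[
H_\lambda=h_1+h_2+h_3-\lambda\sum_{i<j}v(\bx_i-\bx_j),\qquad\lambda>0 .
\]
The center of mass does not separate. However, $H_\lambda$ is a direct integral of operators $H_\lambda(\bK)$, which act on symmetric functions satisfying
\[
\Psi(\bx_1+\ba,\bx_2+\ba,\bx_3+\ba)=e^{i\langle\bK,\ba\rangle}\Psi(\bx_1,\bx_2,\bx_3),\qquad\ba\in\Gamma .
\]
The vector $\bK$ is the \emph{total quasimomentum}. Let $\tau(\bK,\lambda)$ be the bottom of the essential spectrum of $H_\lambda(\bK)$. Let $N(\bK,\lambda;z)$ be the dimension of its spectral subspace for $(-\infty,z)$. The \emph{Efimov effect} is said to occur if there are infinitely many eigenvalues below $\tau(\bK,\lambda)$.

\subsection{The Efimov effect in empty space}
For $h=-\Delta$, V.~Efimov \cite{Ef} discovered that three particles have infinitely many bound states when the pairs are just about to bind. The first proof is due to D.~R.~Yafaev \cite{Ya}, and variational proofs were given in \cite{OS,Ta1}. A.~V.~Sobolev \cite{So} and H.~Tamura \cite{Ta2} found the leading term of the counting function. For three bosons it reads
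\begin{equation}\label{free}
N(z)\sim\frac{s_0}{2\pi}\,\bigl|\ln|z|\bigr|,\qquad z\to-0 .
\end{equation}
Here $s_0\approx1.006$ is the positive root of the equation
\begin{equation}\label{s0}
t(s)=1,\qquad t(s):=\frac{8\sinh(\pi s/6)}{\sqrt3\,s\cosh(\pi s/2)} .
\end{equation}
The number $s_0$ does not depend on the interaction. By Galilean invariance, neither $s_0$ nor the critical coupling depends on the total momentum.

\subsection{The Efimov effect on a lattice}
Few-body problems in solids are usually replaced by difference models on $\mathbb Z^3$; see the surveys \cite{Ma,Mo}. For such a model with on-site attraction, the Efimov effect was proved by S.~N.~Lakaev \cite{La1}. S.~Albeverio, S.~N.~Lakaev and Z.~I.~Muminov \cite{ALM} fixed the coupling at which a pair with zero quasimomentum is resonant. They obtained asymptotics of the form \eqref{free} at $\bK=0$, and showed that the number of eigenvalues is finite for small $\bK\ne0$. An Efimov effect in an internal gap of a lattice Hamiltonian was found recently in \cite{La2}. In the physics literature, the dependence of Efimov levels on the total momentum has been studied for spin-orbit coupled bosons \cite{GB}.

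The difference models retain only one Bloch band. A periodic differential operator has infinitely many bands, and at resonance the interaction couples them by terms that are not small. We know of no earlier result on the Efimov effect for such an operator with nonconstant coefficients.

\subsection{Main results}
Let $E(\bk)$ be the first band function of $h$. For small $\bK$, the energy of three noninteracting particles starts at
\[
\Sigma(\bK):=3E(\bK/3).
\]
Let $\lambda_*(\bk)$ be the coupling above which two particles with small total quasimomentum $\bk$ form a bound state. This function is even and analytic near zero.

\emph{Our first result} (Theorem~\ref{main}) is the formula
\begin{equation}\label{intro-main}
N(\bK,\lambda;z)=\frac{s(\bK)}{\pi}\,\ln_+\frac{1}{|\lambda-\lambda_*(2\bK/3)|+\sqrt{\Sigma(\bK)-z}}+O(1).
\end{equation}
The remainder is bounded uniformly for $\bK$ near $0$, $\lambda$ near $\lambda_*(0)$, and all $z<\tau(\bK,\lambda)$. The exponent satisfies
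\begin{equation}\label{intro-s}
s(\bK)-s_0\asymp|(\nabla\lambda_*)(2\bK/3)|^2 .
\end{equation}
So, in this range of parameters, the Efimov effect occurs if and only if $\lambda=\lambda_*(2\bK/3)$. Since $s(0)=s_0$, the law \eqref{free} holds at $\bK=0$ in every periodic medium. No smallness, smoothness or symmetry of the coefficients is required.

\emph{Our second result} (Theorem~\ref{generic}) concerns $h=-\Delta+V$. For every $v$, the function $\lambda_*$ is nonconstant for an open dense set of periodic potentials $V$. It is also nonconstant for every nonconstant $V$ if the interaction is dilated to a sufficiently long range. In these cases the Efimov effect needs no fine tuning of the coupling: each $\lambda$ in some interval is resonant for a suitable $\bK$. Moreover, the exponent is not universal, since $s(\bK)>s_0$ for almost all small $\bK$.

We note the limits of these results. They concern attractive interactions and a neighborhood of $\bK=0$. At resonance, \eqref{intro-main} determines the distance from the $n$th eigenvalue to the threshold up to a bounded factor. Convergence of the ratios of consecutive distances is not proved here.

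\subsection{Method}
We follow the scheme of \cite{So}, which was adapted to lattices in \cite{ALM}. The Birman--Schwinger operator is written in the form of a Faddeev system and compared with a convolution operator on an interval. The kernel of the latter goes back to \cite{STM,Da}.

In the Floquet representation our Birman--Schwinger operator has an operator-valued kernel. As in the threshold approach to homogenization \cite{BSu}, the singular part of this kernel is determined by the first Bloch wave and the effective mass. The other bands influence the critical coupling $\lambda_*$, but otherwise they change the counting function by a bounded amount.

The source of \eqref{intro-s} is the following. If the third particle carries a small additional quasimomentum $\bp$, then the pair has quasimomentum $2\bK/3-\bp$. This moves the pair off resonance by an amount linear in $\bp$. The resulting term has the same homogeneity as the principal term of the Faddeev system, and so it changes the exponent. To show that this term is really present, we relate $\lambda_*$ to the fourth order Taylor coefficient of $E$. The sign of that coefficient was noticed in \cite{COV}.

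\subsection{Plan of the paper}
Chapter~I (Sec.~\ref{s:model}, \ref{s:pert}) treats the model operator and its perturbations. Chapter~II (Sec.~\ref{s:floquet}, \ref{s:threshold}) deals with one and two particles and introduces $\lambda_*$. Chapter~III is about three particles. The reduction to an integral operator is made in Sec.~\ref{s:BS}, formulas \eqref{intro-main} and \eqref{intro-s} are proved in Sec.~\ref{s:count}, and the applications are given in Sec.~\ref{s:appl}.

\subsection{Notation}
For a selfadjoint operator $A$, we write $n_-(A)$ for the dimension of its spectral subspace for $(-\infty,0)$. The Hilbert--Schmidt norm is $\|\cdot\|_{\mathfrak S_2}$. For a vector $f$, the operator $(\cdot,f)f$ is denoted by $[f]$. The inner product in $\R^3$ is $\langle\cdot,\cdot\rangle$, and $\ln_+x=\max\{\ln x,0\}$. The letters $c$ and $C$ stand for positive constants. The relation $a\asymp b$ means that $a=\vartheta b$ with $c\le\vartheta\le C$. In Sec.~\ref{s:BS} and \ref{s:count} the constants do not depend on $\bK$, $\lambda$, or $z$.

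\section*{Chapter I. Abstract scheme}

\section{The model operator}\label{s:model}

\subsection{The symbol}
For $x\in\R$, let $\mathsf T(x)$ be the operator in $L_2(\Sp)$ with the kernel
\[
\frac1{\sqrt3\,\pi^2}\Bigl(\cosh x+\tfrac12\langle\bo,\bo'\rangle\Bigr)^{-1}.
\]
Put $T(\sigma)=\int_\R e^{-i\sigma x}\mathsf T(x)\,dx$. This operator is selfadjoint and commutes with rotations. As a function of $\sigma$ it is even and has bounded derivatives of all orders. On spherical harmonics of degree $l$, the operator $\mathsf T(x)$ is multiplication by
\begin{equation}\label{FH}
\frac{2}{\sqrt3\,\pi}\int_{-1}^1\frac{P_l(y)\,dy}{\cosh x+y/2},
\end{equation}
where $P_l$ is the Legendre polynomial.

For $l=0$ we use the identity
\[
\int_\R\frac{e^{-i\sigma x}\,dx}{\cosh x+\cos\varphi}=\frac{2\pi\sinh\sigma\varphi}{\sin\varphi\,\sinh\pi\sigma},\qquad0<\varphi<\pi .
\]
It shows that $T(\sigma)$ acts on constants as the number $t(\sigma)$ from \eqref{s0}. We have $t(0)>1$ and $t(\infty)=0$. Also, $t'(\sigma)<0$ for $\sigma>0$, because $\coth y-1/y<\tanh y$ for $y>0$.

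For $l\ge1$, we may subtract $1/\cosh x$ from the factor multiplying $P_l$ in \eqref{FH}. Since $|P_l|\le1$, the modulus of \eqref{FH} is at most
\[
\frac{2}{\sqrt3\,\pi}\int_0^1\frac{y\,dy}{\cosh^2x-y^2/4}\le\frac{4}{3\sqrt3\,\pi\cosh^2x}.
\]
Thus, on the orthogonal complement of the constants,
\begin{equation}\label{half}
\|T(\sigma)\|\le\frac{8}{3\sqrt3\,\pi}<\frac12 .
\end{equation}

For $\bb\in\R^3$ with $|\bb|<1$, let $b$ be multiplication by $(1+\langle\bb,\bo\rangle)^{-1/2}$. Put
\[
A(\sigma)=I-b\,T(\sigma)\,b .
\]

\begin{lemma}\label{symbol}
There is $\beta_0>0$ such that for $|\bb|\le\beta_0$ there exists a number $s=s_{\bb}$ with the following properties.

\noindent$1^\circ$. The operator $A(\sigma)$ is invertible for $|\sigma|\ne s$. We have $n_-(A(\sigma))=1$ for $|\sigma|<s$ and $n_-(A(\sigma))=0$ for $|\sigma|>s$.

\noindent$2^\circ$. There are operators $G_\pm$ such that, uniformly in $\bb$ and $\sigma\ne\pm s$,
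\[
\|G_\pm\|\le C,\qquad\Bigl\|A(\sigma)^{-1}-\frac{G_+}{\sigma-s}-\frac{G_-}{\sigma+s}\Bigr\|\le C .
\]

\noindent$3^\circ$. The number $s_{\bb}$ depends smoothly on $\bb$, and $s_{\bb}-s_0\asymp|\bb|^2$.
\end{lemma}

\begin{proof}
It suffices to study $b^{-1}A(\sigma)b^{-1}=I+\langle\bb,\bo\rangle-T(\sigma)$. Let $A^\perp(\sigma)$ be its block in the complement of the constants. By \eqref{half}, $\frac14\le A^\perp\le2$ for $|\bb|\le\frac14$. Put $u_0=(4\pi)^{-1/2}$ and $u_1=\langle\bb,\bo\rangle u_0$. Then $u_1\perp u_0$, and the Schur complement of $A^\perp$ is the even function
\[
a(\sigma)=1-t(\sigma)-\bigl(A^\perp(\sigma)^{-1}u_1,u_1\bigr).
\]
The subtracted inner product is $\asymp|\bb|^2$, and its norm in $C^2(\R)$ is $O(|\bb|^2)$. Hence, for small $\bb$, the function $a$ has exactly two zeros $\pm s$. It is negative between them, $a'(s)\ge c$, and $|a|\ge c$ away from fixed small neighborhoods of $\pm s_0$. This gives $1^\circ$. Since $a(s_0)\asymp-|\bb|^2$, the implicit function theorem gives $3^\circ$.

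Finally,
\[
b\,A(\sigma)^{-1}b=a(\sigma)^{-1}\bigl[u_0-A^\perp(\sigma)^{-1}u_1\bigr]+\bigl(0\oplus A^\perp(\sigma)^{-1}\bigr).
\]
Subtracting the two simple poles, we obtain $2^\circ$.
\end{proof}

\subsection{The operators on an interval and on a circle}
In $L_2((0,R);L_2(\Sp))$, let $X_R$ and $C_R$ be the integral operators with the kernels
\[
b\,\mathsf T(x-x')\,b\qquad\text{and}\qquad\sum_{n\in\mathbb Z}b\,\mathsf T(x-x'+nR)\,b,
\]
respectively. Put $r(x)=\min\{x,R-x\}$ and $w_R(x)=e^{-r(x)/8}$.

\begin{proposition}\label{circle}
Let $|\bb|\le\beta_0$, and let $sR/\pi$ be an odd positive integer. Then $I-C_R$ is invertible and $n_-(I-C_R)=sR/\pi$. Uniformly in $\bb$ and $R$,
\begin{equation}\label{LAP}
\|w_R(I-C_R)^{-1}w_R\|\le C,\qquad\|w_R^{-1}(X_R-C_R)w_R^{-1}\|_{\mathfrak S_2}\le C .
\end{equation}
\end{proposition}

\begin{proof}
Expansion in a Fourier series turns $I-C_R$ into the orthogonal sum of the operators $A(2\pi n/R)$, $n\in\mathbb Z$. None of the numbers $2\pi n/R$ equals $\pm s$, and exactly $sR/\pi$ of them lie in $(-s,s)$. This proves the first two assertions.

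By Lemma~\ref{symbol}($2^\circ$), the operator $(I-C_R)^{-1}$ differs by a uniformly bounded operator from $\sum_\pm G_\pm(-i\partial_x\mp s)^{-1}$, taken with periodic boundary conditions. Since $e^{isR}=-1$, the kernels of $(-i\partial_x\mp s)^{-1}$ have modulus $1/2$. Together with $\|w_R\|_{L_2}\le C$, this gives the first estimate in \eqref{LAP}.

The kernel of $X_R-C_R$ is bounded pointwise by
\[
Ce^{-(R-|x-x'|)}\le Ce^{-r(x)-r(x')},
\]
which gives the second estimate.
\end{proof}

\section{Perturbations of the model operator}\label{s:pert}

\subsection{Stability of the negative index}

\begin{lemma}\label{index}
Let $A,w,Z_1,Z_2$ be bounded selfadjoint operators in a Hilbert space. Suppose that $A$ is invertible, $n_-(A)<\infty$, and
\[
\|wA^{-1}w\|\le C_1,\qquad\|Z_1\|_{\mathfrak S_2}\le C_2,\qquad\|Z_2\|\le(4C_1)^{-1}.
\]
Then
\[
\bigl|n_-\bigl(A-w(Z_1+Z_2)w\bigr)-n_-(A)\bigr|\le16\,C_1^2C_2^2 .
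\]
\end{lemma}

\begin{proof}
Let $F$ be the part of $Z_1$ corresponding to the eigenvalues of modulus greater than $(4C_1)^{-1}$. Its rank is at most $16C_1^2C_2^2$. The operator $Z=Z_1-F+Z_2$ satisfies $\|wA^{-1}wZ\|\le1/2$. Therefore $A-twZw$ is invertible for all $t\in[0,1]$. Its negative spectral projection is then norm continuous in $t$ and has constant rank. Subtracting $wFw$ changes $n_-$ by at most $\operatorname{rank}F$.
\end{proof}

\subsection{Estimates for weighted kernels}
Let $0<\varkappa\le1$ and $\bp_*\in\R^3$. Define the functions
\begin{equation}\label{weights}
\varrho=|\bp|+\varkappa,\qquad j=\frac{\varrho}{|\bp-\bp_*|},\qquad\varepsilon=\varrho^{1/2}+(\varkappa/\varrho)^{1/2},\qquad w=\varepsilon^{1/4}.
\end{equation}
A prime on any of them means that it is evaluated at $\bp'$. Put
\[
\mathsf k_1(\bp,\bp')=\frac{jj'(\varepsilon+\varepsilon')}{(\varrho\varrho')^{1/2}(\varrho+\varrho')^2},\qquad\mathsf k_2(\bp,\bp')=\frac{jj'}{(\varrho\varrho')^{1/2}} .
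\]

\begin{lemma}\label{kernels}
For any ball $\mathcal B\subset\R^3$ centered at zero, the norms of $\mathsf k_1/(ww')$ and $\mathsf k_2/(ww')$ in $L_2(\mathcal B\times\mathcal B)$ are bounded independently of $\varkappa$ and $\bp_*$.
\end{lemma}

\begin{proof}
Divide $\mathcal B$ into the shells $2^{-n-1}<\varrho\le2^{-n}$. Only those with $\varkappa\le2^{-n}\le C$ are nonempty. The integral of $j^2$ over the $n$th shell is at most $C2^{-3n}$, whatever $\bp_*$ is. On this shell,
\[
\varepsilon\asymp\varepsilon_n:=2^{-n/2}+(2^n\varkappa)^{1/2}.
\]
We have $\sum_n\varepsilon_n\le C$ and $\varepsilon_{n'}\le2^{|n-n'|/2}\varepsilon_n$. On the product of the shells with numbers $n$ and $n'$,
\[
\frac1{\varrho\varrho'(\varrho+\varrho')^4}\le C2^{3n+3n'-2|n-n'|},\qquad\frac{(\varepsilon+\varepsilon')^2}{(ww')^2}\le C\varepsilon_n2^{5|n-n'|/4}.
\]
So the square of the first norm is at most $C\sum_{n,n'}\varepsilon_n2^{-3|n-n'|/4}\le C$. Since $w^2\ge\varrho^{1/4}$, the second norm is at most $C\sum_n2^{-2n+n/4}\le C$.
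\end{proof}

\section*{Chapter II. One and two particles in a periodic medium}

\section{Direct integral decompositions}\label{s:floquet}

\subsection{One particle}
Let $\Omega$ be the cell of $\Gamma$, let $\widetilde\Gamma$ be the dual lattice, and let $\T=\R^3/\widetilde\Gamma$. We identify $\T$ with the central Brillouin zone $\widetilde\Omega$ and equip it with the probability measure $\gamma\,d\bk$, where $\gamma=(2\pi)^{-3}|\Omega|$. Put $\fh=L_2(\Omega)$. The Floquet transform
\[
u\mapsto\sum_{\ba\in\Gamma}e^{-i\langle\bk,\ba\rangle}u(\bx+\ba)
\]
is unitary from $L_2(\R^3)$ onto $L_2(\T;\fh)$. It decomposes $h$ into operators $h(\bk)$ with $\bk$-quasiperiodic boundary conditions. Their resolvents are compact and real analytic in $\bk$; the same is true for sums of such operators acting in different variables. Let $E(\bk)=E_1(\bk)\le E_2(\bk)\le\dots$ be the eigenvalues of $h(\bk)$.

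We need the following standard facts; see \cite{KS,BSu}. The eigenvalue $E(0)=0$ is simple. Its normalized eigenfunction $\phi_0$ is positive, and $\phi_0^{\pm1}\in L_\infty$. The substitution $u=\phi_0\widetilde u$ and comparison with the Laplacian give
\begin{equation}\label{bands}
E(\bk)\ge c|\bk|^2,\qquad E_2(\bk)\ge c,\qquad\bk\in\widetilde\Omega .
\end{equation}
Near zero, $E$ is even and analytic, and a normalized eigenfunction $\phi_\bk$ can be chosen real analytic in $\bk$. The matrix
\[
\m(\bk):=\tfrac12\operatorname{Hess}E(\bk)
\]
is positive definite for small $\bk$.

\subsection{Two particles}
A pair with quasimomentum $\bk$ is described by functions such that $f(\bx_1+\ba,\bx_2+\ba)=e^{i\langle\bk,\ba\rangle}f(\bx_1,\bx_2)$. Restricting them to $\bx_2\in\Omega$, we identify this space with $\fG=L_2(\R^3\times\Omega)$. Let $h^{(2)}(\bk)$ be the operator $h_1+h_2$ in it, and let $P_{12}$ be the projection onto the symmetric functions.

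The Floquet transform in $\bx_1$ maps $\fG$ onto $L_2(\T;\fh\otimes\fh)$. It turns $h^{(2)}(\bk)$ into multiplication by $h(\bk_1)\otimes I+I\otimes h(\bk_2)$, where $\bk_2=\bk-\bk_1$. The exchange of the particles becomes $F(\bk_1)\mapsto\pi_{12}F(\bk_2)$. Here and below, $\pi_{ij}$ transposes the $i$th and $j$th tensor factors.

Define operators from $\fG$ to $\fh\otimes\fh$ by
\begin{align*}
(W_0(\bk_1)f)(\bx_1,\bx_2)&=\sum_{\ba\in\Gamma}e^{-i\langle\bk_1,\ba\rangle}v(\bx_1+\ba-\bx_2)^{1/2}f(\bx_1+\ba,\bx_2),\\
W(\bk_1,\bk_2)&=\tfrac12\bigl(W_0(\bk_1)+\pi_{12}W_0(\bk_2)\bigr).
\end{align*}
By \eqref{v}, they are bounded and real analytic in $\bk_1,\bk_2\in\T$. The function $\bk_1\mapsto W(\bk_1,\bk-\bk_1)f$ is the Floquet transform of $P_{12}v^{1/2}f$, where $v=v(\bx_1-\bx_2)$. Hence, for $z$ below the spectrum of $h^{(2)}(\bk)$, the Birman--Schwinger operator of the pair is
\begin{equation}\label{B}
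\begin{split}
B(\bk;z)&:=v^{1/2}P_{12}\bigl(h^{(2)}(\bk)-z\bigr)^{-1}v^{1/2}\\
&=\gamma\int_\T W(\bk_1,\bk_2)^*\bigl(h(\bk_1)\otimes I+I\otimes h(\bk_2)-z\bigr)^{-1}W(\bk_1,\bk_2)\,d\bk_1 .
\end{split}
\end{equation}
It is compact, nonnegative, and increasing in $z$.

For $z<0$, the resolvent of $h_1+h_2$ in $L_2(\R^6)$ has a positive kernel. The same kernel gives the resolvent on quasiperiodic functions. Therefore $|B(\bk;z)f|\le B(0;z)|f|$ pointwise, and
\begin{equation}\label{dia}
\|B(\bk;z)\|\le\|B(0;z)\|,\qquad\bk\in\T,\quad z<0 .
\end{equation}

\section{Threshold approximations for a pair}\label{s:threshold}

\subsection{Behavior of the Birman--Schwinger operator}
Write $\bk_{1,2}=\bk/2\pm\bq$. For small $\bk$,
\begin{equation}\label{calE}
\mathcal E(\bk,\bq):=E(\bk/2+\bq)+E(\bk/2-\bq)-2E(\bk/2)\ge c|\bq|^2,\qquad\bq\in\widetilde\Omega .
\end{equation}
For small $\bq$ this follows from the convexity of $E$ near zero, and for the other $\bq$ from \eqref{bands}. So the spectrum of $h^{(2)}(\bk)$ starts at $2E(\bk/2)$. For $\nu>0$ we put
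\[
\B(\bk,\nu)=B\bigl(\bk;2E(\bk/2)-\nu^2\bigr),\qquad\zeta_\bk=W(\bk/2,\bk/2)^*(\phi_{\bk/2}\otimes\phi_{\bk/2}).
\]
The next statement is a periodic counterpart of the threshold expansions in \cite{KlS}.

\begin{proposition}\label{expansion}
There is $\delta_0>0$, depending only on $h$, such that $\B$ extends to a norm $C^\infty$ function on the set $|\bk|<\delta_0$, $\nu\ge0$. The operator $\B(\bk,0)$ is compact and real analytic in $\bk$, and
\begin{equation}\label{dnu}
\partial_\nu\B(\bk,0)=-\frac{2\pi^2\gamma}{\sqrt{\det2\m(\bk/2)}}\,[\zeta_\bk].
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi(\bq)$ be a smooth cutoff with small support, equal to $1$ near zero. Put $\Pi=[\phi_{\bk/2+\bq}\otimes\phi_{\bk/2-\bq}]$. By \eqref{bands} and \eqref{calE}, the resolvent in \eqref{B} is the sum of $\chi\Pi/(\mathcal E+\nu^2)$ and a regular term. The regular term is analytic in $(\bk,\nu^2)$ up to $\nu=0$, uniformly in $\bq$. It contributes nothing to \eqref{dnu}.

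By Taylor's formula, $\mathcal E=\langle M(\bk,\bq)\bq,\bq\rangle$ on the support of $\chi$. The matrix $M$ is analytic and positive, and $M(\bk,0)=2\m(\bk/2)$. We take $\by=M^{1/2}\bq$ as a new variable and integrate over the spheres $|\by|=r$. The singular contribution becomes
\[
\int_0^\infty\frac{r^2F(\bk,r)}{r^2+\nu^2}\,dr=\int_0^\infty F(\bk,r)\,dr-\frac\nu4\int_\R e^{-\nu|\sigma|}\widehat F(\bk,\sigma)\,d\sigma .
\]
Here $F$ is a smooth operator-valued function, even and compactly supported in $r\in\R$, and $\widehat F=\int e^{-i\sigma r}F\,dr$. Moreover,
\[
F(\bk,0)=4\pi\gamma\,(\det2\m(\bk/2))^{-1/2}[\zeta_\bk].
\]
Since $\widehat F$ decays rapidly, the right-hand side above is smooth up to $\nu=0$. Its $\nu$-derivative at zero is $-\frac\pi2F(\bk,0)$, which proves \eqref{dnu}.

At $\nu=0$, the singular contribution can also be written as
\begin{equation}\label{polar}
\gamma\int_0^\infty\!\int_{\Sp}\frac{\chi\,W^*\Pi W}{\langle M\bo,\bo\rangle}\bigg|_{\bq=r\bo}\,d\bo\,dr .
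\end{equation}
The integrand is analytic in $\bk$, uniformly in $r$ and $\bo$. Hence $\B(\bk,0)$ is analytic. It is compact as a norm limit of compact operators.
\end{proof}

\subsection{The critical coupling}
Put
\[
\mu(\bk,\nu)=\|\B(\bk,\nu)\|,\qquad\lambda_*(\bk)=1/\mu(\bk,0).
\]
By the Birman--Schwinger principle, $h^{(2)}(\bk)-\lambda v$ has a symmetric bound state below $2E(\bk/2)$ if and only if $\lambda>\lambda_*(\bk)$.

\begin{proposition}\label{critical}
For small $\bk$ and small $\nu\ge0$, the number $\mu(\bk,\nu)$ is a simple eigenvalue of $\B(\bk,\nu)$. This eigenvalue and a normalized eigenvector $f(\bk,\nu)$ are smooth in $(\bk,\nu)$. The function $\lambda_*$ is even and analytic near zero, and
\begin{equation}\label{theta}
\theta(\bk):=-\partial_\nu\mu(\bk,0)=\frac{2\pi^2\gamma}{\sqrt{\det2\m(\bk/2)}}\,\bigl|(f(\bk,0),\zeta_\bk)\bigr|^2>0 .
\end{equation}
\end{proposition}

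\begin{proof}
The operator $\B(0,\nu)$ acts nontrivially only on the functions supported in $\{v>0\}$. For $\nu>0$ it is positivity improving there, and its kernel increases as $\nu$ decreases. So $\B(0,0)$ is positivity improving on that set too. By the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS}, its largest eigenvalue is simple, and the eigenvector is positive on $\{v>0\}$. Since $\zeta_0=v^{1/2}\phi_0(\bx_1)\phi_0(\bx_2)$, we have $(f(0,0),\zeta_0)\ne0$.

Now Proposition~\ref{expansion} and perturbation theory for a simple eigenvalue give the smoothness, the analyticity, and \eqref{theta}. Complex conjugation takes $\B(\bk,\nu)$ to $\B(-\bk,\nu)$, so $\mu$ is even in $\bk$.
\end{proof}

By \eqref{theta} and monotonicity in $z$,
\begin{equation}\label{strict}
\lambda_*(0)\,\|B(0;z)\|<1,\qquad z<0 .
\end{equation}

\section*{Chapter III. The three-particle problem}

\section{Reduction to an integral operator}\label{s:BS}

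\subsection{The Birman--Schwinger principle}
We apply the Floquet transform to each particle. Before symmetrization, the fiber with total quasimomentum $\bK$ is the $L_2$-space of $\fh^{\otimes3}$-valued functions on the set $\bk_1+\bk_2+\bk_3=\bK$ in $\T^3$. Any two of the $\bk_i$ serve as coordinates on this set. We write
\[
\bk_3=\bK/3+\bp,\qquad\bk_1=\bK/3+\bp',\qquad\bk_2=\bK/3-\bp-\bp' .
\]
The operator $H_0=h_1+h_2+h_3$ is multiplication by $h(\bk_1)+h(\bk_2)+h(\bk_3)$, with each term acting in its own factor. For small $\bK$, the argument used for \eqref{calE} gives
\begin{equation}\label{calQ}
\mathcal Q(\bp,\bp'):=\sum_{i=1}^3E(\bk_i)-\Sigma(\bK)\ge c\,(|\bp|^2+|\bp'|^2),\qquad\bp,\bp'\in\widetilde\Omega .
\end{equation}
So the spectrum of $H_0$ starts at $\Sigma=\Sigma(\bK)$. We use the abbreviations
\begin{gather*}
z=\Sigma-\nu^2\quad(\nu>0),\qquad R_0=(H_0-z)^{-1},\qquad\bk_0=2\bK/3,\\
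\lambda_0=\lambda_*(\bk_0),\qquad\varkappa=|\lambda-\lambda_0|+\nu,\qquad\m=\m(\bK/3),\qquad\tp=\m^{1/2}\bp .
\end{gather*}

Let $\mathfrak K=L_2(\T;\fG\otimes\fh)$, with the variable $\bp$. Define
\[
(Ju)(\bk_1,\bk_2,\bk_3)=(W(\bk_1,\bk_2)\otimes I)\,u(\bp),\qquad u\in\mathfrak K .
\]
Then $JJ^*=v(\bx_1-\bx_2)P_{12}$ and $P_{12}J=J$. Let $P_{\rm s}$ be the projection onto the totally symmetric functions, and let $S_{13}$ exchange the first and third particles. On the range of $P_{\rm s}$, the sum of the three interactions equals $3P_{\rm s}JJ^*P_{\rm s}$. Also,
\[
3P_{\rm s}=P_{12}(I+2S_{13})P_{12}.
\]
Since $R_0$ commutes with permutations, the Birman--Schwinger principle gives
\begin{equation}\label{BS}
N(\bK,\lambda;z)=n_-(D-2\lambda Y),\qquad D:=I-\lambda J^*R_0J,\qquad Y:=J^*R_0S_{13}J .
\end{equation}

\subsection{The operator $D$}
The operator $D$ is multiplication by an operator-valued function $D(\bp)$. In an eigenbasis of $h(\bk_3)$,
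\begin{equation}\label{Dsum}
D(\bp)=\bigoplus_{n\ge1}\Bigl(I-\lambda B\bigl(\bk_0-\bp;\,z-E_n(\bk_3)\bigr)\Bigr).
\end{equation}
For small $\bp$, the summand with $n=1$ is $I-\lambda\B\bigl(\bk_0-\bp,\sqrt{e(\bp)+\nu^2}\bigr)$, where
\[
e(\bp)=E(\bK/3+\bp)+2E(\bK/3-\bp/2)-\Sigma=\tfrac32|\tp|^2+O(|\bp|^3).
\]
Its lowest eigenvalue is
\[
d(\bp)=1-\lambda\mu\bigl(\bk_0-\bp,\sqrt{e(\bp)+\nu^2}\bigr).
\]

We extend $\mu$ smoothly to small negative values of its second argument. By \eqref{theta}, the equation
\[
\lambda\mu(\bk_0-\bp,\alpha)=1
\]
has a solution $\alpha=\alpha(\bp)$ that is smooth in $(\bp,\bK,\lambda)$ near $(0,0,\lambda_*(0))$. At this point both $\alpha$ and $\nabla\alpha$ vanish, because $\mu$ is even in $\bk$. By the mean value theorem,
\begin{equation}\label{dalpha}
d(\bp)\asymp\sqrt{e(\bp)+\nu^2}-\alpha(\bp),\qquad\alpha(0)\asymp\lambda-\lambda_0 .
\end{equation}

Fix a small $\eta>0$. Choose $p_0>0$ so that, when $|\bp|$, $|\bK|$, $|\lambda-\lambda_*(0)|$ and $\nu$ do not exceed $p_0$, the following hold: relations \eqref{dalpha} are valid; $|\alpha|+|\nabla\alpha|\le\eta$; $\operatorname{Hess}e\ge c$; and the rest of the spectrum of the first summand in \eqref{Dsum} lies above $c$. The constants here do not deteriorate as $\eta$ decreases. From now on,
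\begin{equation}\label{range}
|\bK|\le\delta,\qquad|\lambda-\lambda_*(0)|\le\delta,\qquad0<\nu\le p_0,
\end{equation}
where $\delta$ is sufficiently small compared with $p_0$.

If $n\ge2$ or $|\bp|>p_0$, then $z-E_n(\bk_3)\le-c$ by \eqref{bands}. By \eqref{dia} and \eqref{strict}, the corresponding summand in \eqref{Dsum} is at least $c$. Thus $D(\bp)\ge c$ for $|\bp|>p_0$. For $|\bp|\le p_0$, the operator $D(\bp)$ is at least $c$ on the orthogonal complement of its eigenvector
\begin{equation}\label{vector}
f\bigl(\bk_0-\bp,\sqrt{e(\bp)+\nu^2}\bigr)\otimes\phi_{\bK/3+\bp}=\mathbf f+O(|\bp|+\nu),\qquad\mathbf f:=f(\bk_0,0)\otimes\phi_{\bK/3}.
\end{equation}

\begin{proposition}\label{diag}
Let $\varrho$ and $j$ be given by \eqref{weights}, with $\bp_*$ as specified below.

\noindent$1^\circ$. Let $\lambda\le\lambda_0$. Put $\tau_0=\Sigma$ and $\bp_*=0$. Then $D(\bp)\ge c\varrho$.

\noindent$2^\circ$. Let $\lambda>\lambda_0$. There exist a number $\tau_0$ and a vector $\bp_*$ such that
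\[
\Sigma-\tau_0\asymp(\lambda-\lambda_0)^2,\qquad|\bp_*|\le C(\lambda-\lambda_0),
\]
and the following holds. If $z<\tau_0$, then $\nu\asymp\varkappa$, the operator $D$ is positive definite, and $D(\bp)\ge c\varrho/j^2$. If $\tau_0<z<\Sigma$, then $d(\bp_*)<0$.
\end{proposition}

\begin{proof}
It is enough to estimate $d(\bp)$ for $|\bp|\le p_0$. In case $1^\circ$ we have $\alpha(0)\le0$. So, by \eqref{dalpha},
\[
d(\bp)\ge c\bigl(c(|\bp|+\nu)+|\alpha(0)|-\eta|\bp|\bigr)\ge c\varrho
\]
if $\eta$ is small.

In case $2^\circ$, consider $G=e-\alpha^2$. For small $\eta$ we have $\operatorname{Hess}G\ge c$, and $|\nabla G(0)|\le2\eta\alpha(0)$. Hence $G$ attains its minimum at an interior point $\bp_*$ with $|\bp_*|\le C\eta\alpha(0)$. In particular, $\alpha(\bp_*)\asymp\alpha(0)>0$. Put $\tau_0=\Sigma+G(\bp_*)$. Then
\[
\alpha(0)^2\le\Sigma-\tau_0\le\alpha(\bp_*)^2 .
\]
If $z<\tau_0$, then $\nu>\alpha(0)$, so that $\nu\asymp\varkappa$. Also,
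\[
\sqrt{e+\nu^2}-\alpha\ge\frac{G+\nu^2}{\sqrt{e+\nu^2}+|\alpha|}\ge c\,\frac{|\bp-\bp_*|^2+\tau_0-z}{\varrho}.
\]
This gives the required lower bounds, since $j\ge c$. If $z>\tau_0$, then $e(\bp_*)+\nu^2<\alpha(\bp_*)^2$, whence $d(\bp_*)<0$.
\end{proof}

We also need the homogeneous part of $d$. Define
\begin{equation}\label{beta}
\bb(\bK)=\sqrt{2/3}\;\theta(\bk_0)^{-1}\m^{-1/2}(\nabla_\bk\mu)(\bk_0,0),\qquad s(\bK)=s_{\bb(\bK)}.
\end{equation}
Clearly, $|\bb(\bK)|\asymp|(\nabla\lambda_*)(\bk_0)|$ and $\bb(0)=0$. We take $\delta$ so small that $|\bb(\bK)|\le\beta_0$. Taylor's formula for $\mu$ at the point $(\bk_0,0)$ gives
\begin{equation}\label{d0}
d(\bp)=d_0(\bp)+O(\varkappa+|\bp|^2),\qquad d_0(\bp):=\lambda_0\theta(\bk_0)\sqrt{3/2}\,\bigl(|\tp|+\langle\bb(\bK),\tp\rangle\bigr).
\end{equation}

\subsection{The operator $Y$}
With respect to the measure $\gamma\,d\bp'$, the operator $Y$ has the kernel
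\begin{equation}\label{Ykernel}
Y(\bp,\bp')=(W(\bk_1,\bk_2)^*\otimes I)\Bigl(\sum_{i=1}^3h(\bk_i)-z\Bigr)^{-1}\pi_{13}\,(W(\bk_3,\bk_2)\otimes I).
\end{equation}
This is a norm continuous function whose values are compact operators. So $Y$ is compact. By \eqref{calQ},
\begin{equation}\label{Ybound}
\|Y(\bp,\bp')\|\le C(|\bp|+|\bp'|+\nu)^{-2}.
\end{equation}

Let $r=|\bp|+|\bp'|$ be small. The resolvent in \eqref{Ykernel} equals
\[
(\mathcal Q+\nu^2)^{-1}[\phi_{\bk_1}\otimes\phi_{\bk_2}\otimes\phi_{\bk_3}]+O(1).
\]
Furthermore,
\[
\mathcal Q=Q+O(r^3),\qquad Q:=2\bigl(|\tp|^2+\langle\tp,\tp'\rangle+|\tp'|^2\bigr).
\]
The vector $\phi_{\bK/3}^{\otimes3}$ is invariant under $\pi_{13}$. Therefore
\begin{equation}\label{Yexp}
Y(\bp,\bp')=Q^{-1}\Bigl([\zeta_{\bk_0}\otimes\phi_{\bK/3}]+O(r+\nu^2r^{-2})\Bigr).
\end{equation}

\section{The number of eigenvalues}\label{s:count}

\subsection{The main theorem}

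\begin{theorem}\label{main}
Let $h$ and $v$ be as in Subsection~\textnormal{\ref{ss:class}}. There exist $\delta>0$ and $C>0$ such that the following holds for $|\bK|\le\delta$ and $|\lambda-\lambda_*(0)|\le\delta$.

\noindent$1^\circ$. If $\lambda\le\lambda_*(2\bK/3)$, then $\tau(\bK,\lambda)=\Sigma(\bK)$. Otherwise,
\[
\Sigma(\bK)-\tau(\bK,\lambda)\asymp\bigl(\lambda-\lambda_*(2\bK/3)\bigr)^2 .
\]

\noindent$2^\circ$. For all $z<\tau(\bK,\lambda)$,
\[
\biggl|N(\bK,\lambda;z)-\frac{s(\bK)}{\pi}\,\ln_+\frac1{|\lambda-\lambda_*(2\bK/3)|+\sqrt{\Sigma(\bK)-z}}\biggr|\le C .
\]

\noindent$3^\circ$. The exponent $s(\bK)$ defined by \eqref{beta} is smooth in $\bK$ and satisfies \eqref{intro-s}. In particular, $s(0)=s_0$.
\end{theorem}

\begin{proof}[Proof of assertions $1^\circ$ and $3^\circ$]
We show that $\tau(\bK,\lambda)=\tau_0$. For $z<\tau_0$, the operator $D$ is positive definite and $Y$ is compact. So $N(\bK,\lambda;z)<\infty$ by \eqref{BS}. If $\tau_0<z<\Sigma$, then $d(\bp)<0$ near $\bp_*$. Hence $D$ is negative definite on an infinite-dimensional subspace, and $N(\bK,\lambda;z)=\infty$. If $z>\Sigma$, then $N(\bK,\lambda;z)=\infty$ because $H_\lambda(\bK)\le H_0$ on symmetric functions. Now $1^\circ$ follows from Proposition~\ref{diag}.

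Assertion $3^\circ$ follows from Lemma~\ref{symbol}($3^\circ$) and \eqref{beta}.
\end{proof}

It remains to prove $2^\circ$. It suffices to do so for $\nu\le\nu_0$, where $\nu_0$ is a fixed small number. Indeed, by $1^\circ$ we can decrease $\delta$ so that $\Sigma-\nu_0^2<\tau(\bK,\lambda)$. Then the values $\nu>\nu_0$ are covered by the monotonicity of $N$ in $z$. Thus we may assume that $\varkappa$ is small.

For $z<\tau_0$, relation \eqref{BS} takes the form
\begin{equation}\label{NX}
N(\bK,\lambda;z)=n_-(I-X),\qquad X:=2\lambda D^{-1/2}YD^{-1/2}.
\end{equation}

\subsection{Separation of the model operator}
By \eqref{d0}, we can fix a small $a>0$ and a large $L$ such that $|d-d_0|\le d_0/2$ for $L\varkappa\le|\tp|\le a$. We also require that \eqref{vector} and \eqref{Yexp} apply when $|\tp|,|\tp'|\le a$. Let $R$ be the largest number such that $ae^{-R}\ge L\varkappa$ and $s(\bK)R/\pi$ is an odd integer. Then
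\begin{equation}\label{R}
R=\ln(1/\varkappa)+O(1).
\end{equation}
Let $\mathcal A$ be the annulus $ae^{-R}<|\tp|<a$. Define an operator $X^0$ in $\mathfrak K$ by the kernel
\[
X^0(\bp,\bp')=\frac{2\lambda_0\,|(f(\bk_0,0),\zeta_{\bk_0})|^2}{\sqrt{d_0(\bp)d_0(\bp')}\;Q}\,[\mathbf f],\qquad\bp,\bp'\in\mathcal A,
\]
extended by zero. It acts in the subspace $\mathfrak K_R$ of the functions $u(\bp)\mathbf f$, where $u$ is scalar and supported in $\mathcal A$.

Note that $\gamma\,d\bp'=\gamma(\det\m)^{-1/2}d\tp'$. By \eqref{theta} and \eqref{d0}, the scalar kernel of $X^0$ with respect to $d\tp'$ is
\[
\frac{2}{\sqrt3\,\pi^2}\,\frac{\bigl(|\tp|+\langle\bb,\tp\rangle\bigr)^{-1/2}\bigl(|\tp'|+\langle\bb,\tp'\rangle\bigr)^{-1/2}}{|\tp|^2+\langle\tp,\tp'\rangle+|\tp'|^2},\qquad\bb=\bb(\bK).
\]
All characteristics of the medium, except $\bb$, have cancelled. Put $\tp=ae^{-x}\bo$ and multiply the functions by a suitable constant times $|\tp|^{3/2}$. This identifies $\mathfrak K_R$ unitarily with $L_2((0,R);L_2(\Sp))$, and turns $X^0$ into the operator $X_R$ of Section~\ref{s:model}.

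We regard $C_R$ as an operator in $\mathfrak K$, equal to zero on the orthogonal complement of $\mathfrak K_R$. Multiplication by the weight $w$ from \eqref{weights} is uniformly bounded and leaves $\mathfrak K_R$ invariant. On $\mathcal A$ we have $w\asymp w_R(x)$. So Proposition~\ref{circle} gives
\begin{equation}\label{fromcircle}
\begin{gathered}
n_-(I-C_R)=s(\bK)R/\pi,\qquad\|w(I-C_R)^{-1}w\|\le C_1,\\
\|w^{-1}(X^0-C_R)w^{-1}\|_{\mathfrak S_2}\le C .
\end{gathered}
\end{equation}

\begin{lemma}\label{difference}
For all $\bp,\bp'\in\widetilde\Omega$ we have $\|X(\bp,\bp')-X^0(\bp,\bp')\|\le C\,\mathsf k_1(\bp,\bp')$.
\end{lemma}

\begin{proof}
First we check that
\begin{equation}\label{Xbound}
\|X(\bp,\bp')\|\le\frac{C\,jj'}{(\varrho\varrho')^{1/2}(\varrho+\varrho')^2}.
\end{equation}
If $\lambda>\lambda_0$, this follows from Proposition~\ref{diag}($2^\circ$) and \eqref{Ybound}, since $\nu\asymp\varkappa$. If $\lambda\le\lambda_0$, then $\bp_*=0$ and
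\[
\frac{\varrho+\varrho'}{|\bp|+|\bp'|}\le2\min\{j,j'\}.
\]
Hence \eqref{Ybound} gives $\|Y(\bp,\bp')\|\le Cjj'(\varrho+\varrho')^{-2}$, and we use Proposition~\ref{diag}($1^\circ$).

Outside $\mathcal A$, either $|\bp|\ge c$ or $|\bp|\le C\varkappa$, and so $\varepsilon\ge c$. Therefore \eqref{Xbound} proves the lemma when one of the two points is not in $\mathcal A$.

Let $\bp\in\mathcal A$. Then $d_0\asymp|\bp|\asymp\varrho$. By \eqref{vector} and \eqref{d0},
\[
D(\bp)^{-1/2}=d(\bp)^{-1/2}\bigl([\mathbf f]+O(\varrho)\bigr)+O(1)=d_0(\bp)^{-1/2}\bigl([\mathbf f]+O(\varepsilon)\bigr).
\]
If also $\bp'\in\mathcal A$, then the remainder in the parentheses in \eqref{Yexp} is $O(\varepsilon+\varepsilon')$. Moreover, $\lambda=\lambda_0+O(\varepsilon)$. We multiply these expansions and note that $Q\asymp(\varrho+\varrho')^2$ and $j,j'\ge c$. This gives the required estimate.
\end{proof}

\subsection{Completion of the proof}
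Let $\Lambda\ge1$. Split $R_0$ into the parts corresponding to the spectrum of $H_0$ in $[0,\Lambda]$ and in $(\Lambda,\infty)$. Both parts commute with $S_{13}$. Accordingly, $X=X^{\le}+X^{>}$ with selfadjoint summands.

Proposition~\ref{diag} gives $\|D(\bp)^{-1/2}\|\le Cj\varrho^{-1/2}$ in both cases. Hence
\[
\|X^{>}(\bp,\bp')\|\le C\Lambda^{-1}\mathsf k_2(\bp,\bp').
\]
By Lemma~\ref{kernels}, the operator $Z_2=w^{-1}X^>w^{-1}$ has norm at most $C/\Lambda$. We fix $\Lambda$ so that $\|Z_2\|\le(4C_1)^{-1}$, where $C_1$ is the constant in \eqref{fromcircle}.

The number of eigenvalues of $\sum_ih(\bk_i)$ in $[0,\Lambda]$ is bounded uniformly in $\bk_1,\bk_2,\bk_3$. So the values of the kernel of $X^\le-X^0$ have uniformly bounded rank. By Lemma~\ref{difference}, their Hilbert--Schmidt norms are at most $C(\mathsf k_1+\mathsf k_2)$. Now Lemma~\ref{kernels} and \eqref{fromcircle} show that the operator
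\[
Z_1=w^{-1}(X^\le-X^0)w^{-1}+w^{-1}(X^0-C_R)w^{-1}
\]
has uniformly bounded Hilbert--Schmidt norm.

Since $I-X=(I-C_R)-w(Z_1+Z_2)w$, Lemma~\ref{index} applies. Together with \eqref{NX} and \eqref{fromcircle}, it gives
\[
N(\bK,\lambda;z)=s(\bK)R/\pi+O(1).
\]
In view of \eqref{R}, this completes the proof of Theorem~\ref{main}.\qed

\section{Applications}\label{s:appl}

\subsection{The criterion for the Efimov effect}
The following statement is immediate from Theorem~\ref{main}.

\begin{corollary}\label{criterion}
Let $\bK$ and $\lambda$ be as in Theorem~\textnormal{\ref{main}}.

\noindent$1^\circ$. If $\lambda=\lambda_*(2\bK/3)$, then $H_\lambda(\bK)$ has infinitely many eigenvalues $z_1\le z_2\le\dots$ below its essential spectrum, and
\[
\Sigma(\bK)-z_n\asymp e^{-2\pi n/s(\bK)} .
\]
In particular, for every periodic medium,
\[
N(0,\lambda_*(0);z)=\frac{s_0}{2\pi}\bigl|\ln|z|\bigr|+O(1),\qquad z\to-0 .
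\]

\noindent$2^\circ$. If $\lambda\ne\lambda_*(2\bK/3)$, then the number of eigenvalues below the essential spectrum is finite and equals
\[
\frac{s(\bK)}{\pi}\,\bigl|\ln|\lambda-\lambda_*(2\bK/3)|\bigr|+O(1).
\]
\end{corollary}

For $h=-\Delta$, the function $\lambda_*$ is constant. In the rest of the paper we take $h=-\Delta+V$ and show that this behavior is exceptional.

\subsection{Dispersion of the first band}
Since $E$ is even, we can write
\begin{equation}\label{quartic}
E(\bk)=\langle\m(0)\bk,\bk\rangle-\mathsf d(\bk)+O(|\bk|^6),
\end{equation}
where $\mathsf d$ is a homogeneous polynomial of degree four. For operators in divergence form, the inequality $\mathsf d\ge0$ was proved in \cite{COV}. We need a version with a potential, together with the case of equality.

\begin{lemma}\label{burnett}
Let $h=-\Delta+V$ with nonconstant $V$. Then $\mathsf d\ge0$ and $\mathsf d\not\equiv0$.
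\end{lemma}

\begin{proof}
Fix $\bxi\in\R^3$. Let $\chi$ be a real periodic solution of $\operatorname{div}\phi_0^2(\bxi+\nabla\chi)=0$, and put $\mathbf b=\bxi+\nabla\chi$. Since $\nabla\ln\phi_0$ is bounded, $\chi\in C^1$.

We substitute $u=\phi_0e^{it(\langle\bxi,\bx\rangle+\chi)}\widetilde u$ with periodic $\widetilde u$. This turns $h(t\bxi)$ into the operator
\[
\mathcal L-2it\langle\mathbf b,\nabla\rangle+t^2|\mathbf b|^2,\qquad\mathcal L=-\phi_0^{-2}\operatorname{div}\phi_0^2\nabla,
\]
in $L_2(\Omega;\phi_0^2\,d\bx)$. The term linear in $t$ is symmetric and vanishes on constants. Let $b_0=\int_\Omega|\mathbf b|^2\phi_0^2\,d\bx$ and $b_1=|\mathbf b|^2-b_0$. The Schur complement with respect to the constants gives
\[
E(t\bxi)=t^2b_0-t^4(\mathcal L^{-1}b_1,b_1)+O(t^5).
\]
Thus $\mathsf d(\bxi)=(\mathcal L^{-1}b_1,b_1)\ge0$.

Suppose that $\mathsf d(\bxi)=0$. Then $|\bxi+\nabla\chi|^2$ is constant. Evaluating it at a maximum point of $\chi$, we see that the constant is $|\bxi|^2$. Integration over $\Omega$ now gives $\nabla\chi=0$, and therefore $\langle\bxi,\nabla\phi_0\rangle=0$. If this holds for all $\bxi$, then $\phi_0$ is constant, and so is $V$.
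\end{proof}

\subsection{Interactions of long range}
For $\ell\ge1$, let $v_\ell(\bx)=\ell^{-2}v(\bx/\ell)$. Denote by $\B_\ell(\bk)$ the operator $\B(\bk,0)$ constructed from $v_\ell$. It is analytic in the ball $|\bk|<\delta_0$, which does not depend on $\ell$. On the even functions in $L_2(\R^3)$, consider the compact operator
\[
\B_\infty(\bk)=v^{1/2}\bigl(-2\operatorname{div}\m(\bk/2)\nabla\bigr)^{-1}v^{1/2}.
\]
We number the eigenvalues of these operators in nonincreasing order and denote them by $\mu_{\ell,n}(\bk)$ and $\mu_{\infty,n}(\bk)$.

\begin{lemma}\label{limit}
For fixed $n$ and $|\bk|<\delta_0$, we have $\mu_{\ell,n}(\bk)\to\mu_{\infty,n}(\bk)$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Fix $L>1$. In \eqref{B}, keep only the first band of each particle and the region $|\bq|<L/\ell$. For large $\ell$, the discarded part of the resolvent has norm at most $C\ell^2/L^2$, by \eqref{bands} and \eqref{calE}. Since $\|v_\ell\|_{L_\infty}\le C\ell^{-2}$, the operator $\B_\ell(\bk)$ changes by $O(L^{-2})$ in norm. The same bound holds if, in $\B_\infty(\bk)$, we keep only the frequencies $|\bxi|<L$. So it suffices to compare the truncated operators.

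The first of them is
\[
\gamma\int_{|\bq|<L/\ell}\frac{[\psi_\bq]}{\mathcal E(\bk,\bq)}\,d\bq,\qquad\psi_\bq=W(\bk/2+\bq,\bk/2-\bq)^*(\phi_{\bk/2+\bq}\otimes\phi_{\bk/2-\bq}).
\]
Put $\bq=\bxi/\ell$. The nonzero eigenvalues of this operator are those of the operator in $L_2(\{|\bxi|<L\})$ with the kernel
\begin{equation}\label{gram}
\gamma\ell^{-3}\,\frac{(\psi_{\bxi'/\ell},\psi_{\bxi/\ell})}{\sqrt{\mathcal E(\bk,\bxi/\ell)\,\mathcal E(\bk,\bxi'/\ell)}} .
\end{equation}
Write $\phi_\bk=e^{i\langle\bk,\bx\rangle}u_\bk$. The periodic function $u_\bk$ is smooth in $\bk$ with values in $H^2(\Omega)\subset L_\infty$. Therefore, with $u=u_{\bk/2}$,
\[
\psi_\bq=v_\ell(\bx_1-\bx_2)^{1/2}e^{i\langle\bk,\bx_1+\bx_2\rangle/2}\Bigl(u(\bx_1)u(\bx_2)\cos\langle\bq,\bx_1-\bx_2\rangle+O(|\bq|)\Bigr).
\]
The function $\by\mapsto\int_\Omega|u(\bx+\by)|^2|u(\bx)|^2\,d\bx$ is bounded and periodic, with mean value $|\Omega|^{-1}$. Hence \eqref{gram} converges pointwise to
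\[
\frac{(2\pi)^{-3}\int v(\by)\cos\langle\bxi,\by\rangle\cos\langle\bxi',\by\rangle\,d\by}{\sqrt{\langle2\m(\bk/2)\bxi,\bxi\rangle\,\langle2\m(\bk/2)\bxi',\bxi'\rangle}} .
\]
The operator with this kernel has the same nonzero eigenvalues as the truncation of $\B_\infty(\bk)$. The kernels \eqref{gram} are bounded by $C|\bxi|^{-1}|\bxi'|^{-1}$. So they converge in the Hilbert--Schmidt norm, and the eigenvalues converge as well.
\end{proof}

\subsection{Dependence of the Efimov effect on the quasimomentum}

\begin{theorem}\label{generic}
Let $h=-\Delta+V$, and let $v$ be as in Subsection~\textnormal{\ref{ss:class}}.

\noindent$1^\circ$. If $V$ is nonconstant, then for all sufficiently large $\ell$ the function $\lambda_*$ corresponding to $v_\ell$ is nonconstant near zero.

\noindent$2^\circ$. For fixed $v$ and $\Gamma$, the potentials $V$ for which $\lambda_*$ is nonconstant near zero form an open dense subset of $L_\infty(\R^3/\Gamma;\R)$.

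\noindent$3^\circ$. Suppose that $\lambda_*$ is nonconstant near zero. Then there is a nondegenerate interval such that, for each $\lambda$ in it, the Efimov effect occurs for some $\bK$. We have $s(\bK)>s_0$ for almost all small $\bK$. For some $s_1>s_0$, every number in $[s_0,s_1]$ occurs as the exponent of an Efimov sequence.
\end{theorem}

\begin{proof}
$1^\circ$. We have
\begin{equation}\label{variational}
\frac1{\mu_{\infty,1}(\bk)}=\min\Bigl\{2\int\langle\m(\bk/2)\nabla F,\nabla F\rangle\,d\bx:\ \int vF^2\,d\bx=1\Bigr\},
\end{equation}
where $F$ runs over the real even functions in the homogeneous Sobolev space $\dot H^1(\R^3)$. Let $F_0$ be a minimizer for $\bk=0$. The matrix $\mathsf a$ with the entries $\mathsf a_{ij}=\int\partial_iF_0\,\partial_jF_0\,d\bx$ is positive definite. Put $\Delta_{\mathsf a}=\sum\mathsf a_{ij}\partial_i\partial_j$. Using $F_0$ as a trial function in \eqref{variational}, and then \eqref{quartic}, we obtain
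\[
\frac1{\mu_{\infty,1}(\bk)}-\frac1{\mu_{\infty,1}(0)}\le2\operatorname{tr}\mathsf a\bigl(\m(\bk/2)-\m(0)\bigr)=-(\Delta_{\mathsf a}\mathsf d)(\bk/2)+O(|\bk|^4).
\]
The quadratic form $\Delta_{\mathsf a}\mathsf d$ is positive in some direction. Otherwise, the nonnegative polynomial $\mathsf d$ would be superharmonic with respect to $\Delta_{\mathsf a}$ and would vanish at zero. Then $\mathsf d\equiv0$ by the minimum principle, contrary to Lemma~\ref{burnett}.

The eigenvalue $\mu_{\infty,1}(0)$ is simple, because the kernel of $\B_\infty(0)$ is positive on $\{v>0\}$. Also, $\B_\infty$ is norm continuous in $\bk$. So we can fix a small $\bk$ such that
\[
\mu_{\infty,2}(\bk)<\mu_{\infty,1}(0)<\mu_{\infty,1}(\bk).
\]
By Lemma~\ref{limit}, the same inequalities hold with $\infty$ replaced by any large $\ell$. In particular, $\mu_{\ell,1}(0)$ is not an eigenvalue of $\B_\ell(\bk)$.

Suppose that $\lambda_*=1/\mu_{\ell,1}$ were constant near zero. Then $\mu_{\ell,1}(0)$ would be an eigenvalue of $\B_\ell(t\bk)$ for all small $t$. By the analytic Fredholm theorem, this would remain true for $t=1$, which is a contradiction.

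$2^\circ$. The operator $\B(\bk,0)$ is unchanged when a constant is added to $V$, so we may drop the normalization of $V$. The regular term in the proof of Proposition~\ref{expansion} and the integral \eqref{polar} are jointly analytic in $(\bk,V)$ near each point $(0,V_0)$ with real $V_0\in L_\infty$. The largest eigenvalue at such a point is simple. Hence each derivative of $\lambda_*$ at $\bk=0$ is a real analytic function of $V\in L_\infty(\R^3/\Gamma;\R)$. The set in question is the set on which some derivative of positive order is nonzero. So it is open, and it is dense as soon as it is nonempty.

Take a nonconstant $V$ and a large integer $\ell$. By scaling, the critical coupling for the potential $\ell^2V(\ell\bx)$, the lattice $\ell^{-1}\Gamma$ and the interaction $v$ is $\lambda_*^{(\ell)}(\bk/\ell)$. Here $\lambda_*^{(\ell)}$ is the nonconstant function from $1^\circ$.

Now regard this potential as $\Gamma$-periodic. Each fiber of the pair then becomes a finite orthogonal sum of the fibers for $\ell^{-1}\Gamma$. At $\bk=0$, the largest eigenvalue of $\B$ is simple and has a nonnegative eigenvector. Therefore it belongs to the summand with zero quasimomentum. By continuity, the critical coupling for small $\bk$ is still $\lambda_*^{(\ell)}(\bk/\ell)$. Thus the set is nonempty.

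$3^\circ$. The function $\bK\mapsto\lambda_*(2\bK/3)$ is analytic and nonconstant. It maps a small ball onto a nondegenerate interval, and its gradient vanishes only on a null set. Since $s$ is continuous and $s(0)=s_0$, the assertions follow from Corollary~\ref{criterion}($1^\circ$) and \eqref{intro-s}.
\end{proof}

\end{document}
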